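# Finiteness of arithmetical structures by infinite descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrales and Valencia proved that a non-negative integer matrix without zero rows has finitely many arithmetical structures if and only if it is irreducible. We prove this in a few lines, without linear algebra or Dickson's lemma. In an infinite family of structures, along a subsequence, the quotient at a suitable fastest-growing vertex would decrease forever. Three short supplements deduce their finiteness theorem for positive determinant, bound the entries with the optimal exponent, and count the structures on a path.

## 1. The theorem and earlier proofs

Let $B=(b_{ij})$ be a non-negative integer $n\times n$ matrix, viewed as a digraph with $b_{ij}$ arcs from $i$ to $j$. It is *irreducible* if the digraph is strongly connected, that is, if some arc leaves every nonempty proper set of vertices.

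Let $R(B)$ be the set of positive integer vectors $r$ with $\gcd(r_1,\dots,r_n)=1$ for which all the quotients

$$d_i(r)=\sum_{k=1}^n b_{ik}\,\frac{r_k}{r_i}\tag{1}$$

are integers. An *arithmetical structure* is a pair $(d(r),r)$ with $r\in R(B)$ and every $d_i(r)>0$. This positivity is automatic unless $B$ has a zero row.

**Theorem 1.** *The set $R(B)$ is nonempty, and it is finite if and only if $B$ is irreducible. If $B$ has no zero row, the same therefore holds for the set of arithmetical structures on $B$.*

This is the main finiteness theorem of Corrales and Valencia [CV, §3]. Their assumption that the diagonal is zero is not needed. Their statement overlooks zero rows, which must be excluded: a matrix with a zero row has no arithmetical structures, as noted in [VV, §2].

**Earlier proofs.** I know of two methods.

1. *Matrix theory and Dickson's lemma.* Lorenzini [L1, Lemma 1.6] proved finiteness for connected undirected graphs, and [CV] extended it to digraphs. The method has three steps. One shows that the vectors $d$ are pairwise incomparable, applies Dickson's lemma (antichains in $\mathbb N^n$ are finite), and uses $\operatorname{rank}(\operatorname{diag}(d)-B)=n-1$ to recover $r$ from $d$. In [CV] the first and third steps rest on principal minors of $M$-matrices. The converse uses inverses of irreducible $M$-matrices.

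2. *Vertex elimination.* Keyes and Reiter [KR] prove finiteness for connected undirected multigraphs, with explicit bounds. They eliminate a vertex of largest label and construct an auxiliary multigraph for each possible quotient at that vertex. They then check that the structure passes to the new graph and can be recovered from it, and use induction.

**What is new.** The main contribution is the proof in §2. Its only tool is the extraction of monotone subsequences, which is also the standard way to prove Dickson's lemma. We apply the extraction to the ratios $r_k/r_i$ instead of the quotients $d_i$, and (1) then gives a contradiction directly. No determinants, ranks, eigenvalues or auxiliary graphs occur, and the whole argument is about as long as a proof of Dickson's lemma alone. The converse becomes a one-line construction.

The device of comparing two positive vectors where their ratio is largest is borrowed from classical proofs in Perron–Frobenius theory. No theorem of that theory is used. Sections 3–5 are not needed for Theorem 1.

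## 2. Proof of Theorem 1

The all-ones vector belongs to $R(B)$.

**Irreducible implies finite.** Suppose there is an infinite sequence of distinct vectors $r\in R(B)$. Pass to a subsequence along which each of the finitely many ratios $r_k/r_i$ is constant or strictly monotone.

Let $r',r''$ be its first two terms, and let $T$ be the set of vertices $i$ at which the growth factor $r''_i/r'_i$ is largest. Distinct positive vectors with gcd $1$ are not proportional, so $T$ is a proper subset. Choose an arc $i\to j$ leaving $T$.

From $r'$ to $r''$, none of the ratios $r_k/r_i$ increases, and $r_j/r_i$ strictly decreases. By the choice of subsequence, the same happens at every step. Since $b_{ij}>0$, formula (1) shows that the non-negative integer $d_i(r)$ strictly decreases forever. This is impossible.

**Reducible implies infinite.** Let $T$ be a nonempty proper set of vertices that no arc leaves. For any integer $t\ge1$, put $r_i=t$ on $T$ and $r_i=1$ elsewhere. The gcd is $1$, and along every arc $i\to k$ the ratio $r_k/r_i$ is $1$ or $t$. Hence all these vectors belong to $R(B)$. ∎

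For completeness, here is the textbook proof that every real sequence has a constant or strictly monotone subsequence. If no value occurs infinitely often, we may assume that all terms are distinct. If infinitely many terms exceed all later terms, they form a decreasing subsequence. Otherwise, from some point on every term is exceeded by a later one, which gives an increasing subsequence.

## 3. Positive determinant

The other finiteness theorem of [CV] is proved separately there, in §2. Its symmetric case goes back to Leighton and Newman [LN]; see [L2, §2]. We deduce it from Theorem 1 by adding one vertex.

An *$M$-matrix* is a matrix $sI-N$, where $N$ has non-negative entries and $s$ is at least the spectral radius of $N$.

**Corollary 2.** *For every non-negative integer square matrix $B$ and every $\alpha>0$, only finitely many positive integer vectors $d$ make $L=\operatorname{diag}(d)-B$ an $M$-matrix of determinant $\alpha$.*

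*Proof.* We may assume that $\alpha$ is an integer. For such an $L=sI-N$,

$$L^{-1}=\lim_{\varepsilon\downarrow0}\sum_{k\ge0}\frac{N^k}{(s+\varepsilon)^{k+1}}$$

is non-negative, and being invertible it has no zero row. Thus $x=\alpha L^{-1}\mathbf 1=\operatorname{adj}(L)\mathbf 1$ is a positive integer vector. The matrix

$$\widehat B=\begin{pmatrix}0&\alpha\mathbf 1^{\mathsf T}\\ \mathbf 1&B\end{pmatrix}$$

is irreducible and does not depend on $d$. Since $\alpha\mathbf 1+Bx=\operatorname{diag}(d)x$, the quotients of the vector $(\alpha,x)$ with respect to $\widehat B$ are $(\sum_i x_i,\,d_1,\dots,d_n)$. Dividing $(\alpha,x)$ by its gcd therefore gives an element of the finite set $R(\widehat B)$, and this element determines $d$. ∎

## 4. An explicit bound

The proof in §2 gives no bound on $r$. The same choice of an arc, combined with rounding and the pigeonhole principle as in Dirichlet's approximation theorem, does give one.

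**Theorem 3.** *Let $B$ be irreducible, with $n\ge2$ and largest row sum $\Delta$. Every $r\in R(B)$ satisfies*

$$\max_i r_i\le(2\Delta)^{2^{n-1}-1}.$$

*For each $n$, the exponent cannot be lowered.*

*Proof.* Put $d=d(r)$ and $L=\operatorname{diag}(d)-B$, so that $Lr=0$. We first note:

$(*)$ If $w\in\mathbb R^n$ is not a multiple of $r$, then $Lw$ has a positive entry and a negative entry.

Indeed, let $c=\max_k w_k/r_k$, and take an arc $i\to j$ leaving the set where this maximum is attained. Then $(Bw)_i<c(Br)_i=d_iw_i$, so $(Lw)_i>0$. The same argument applies to $-w$.

Number the vertices so that $r_1\ge\dots\ge r_n$, and set

$$q_i=\frac{r_1}{r_i},\qquad P_k=\prod_{i=1}^k(2\Delta q_i).$$

For an integer $t\ge0$, write $tr/r_1=u(t)+f$ with $u(t)\in\mathbb Z^n$ and $f\in[0,1)^n$. The $i$th entry of $Lu(t)=Bf-\operatorname{diag}(d)f$ is an integer in $(-d_i,\Delta]$. Since $d_i\le\Delta q_i$, this entry takes at most $2\Delta q_i$ values.

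By the pigeonhole principle, whenever $Q>P_k$ there are integers $0\le s<t<Q$ such that the integer vector $w=u(t)-u(s)$ satisfies

$$w\ge0,\qquad 0<w_1<Q,\qquad (Lw)_1=\dots=(Lw)_k=0.\tag{2}$$

Suppose $q_{k+1}>P_k$ for some $1\le k<n$, and take $Q=q_{k+1}$ in (2). For $i>k$ we have $tr_i/r_1<1$, so $w_i=0$ and $(Lw)_i=-(Bw)_i\le0$. Thus $Lw\le0$. But $w_1>0=w_n$, which contradicts $(*)$. Hence $q_{k+1}\le P_k$, and so $P_{k+1}\le2\Delta P_k^2$. Since $P_1=2\Delta$, we obtain $P_k\le(2\Delta)^{2^k-1}$.

Finally, suppose $r_1>P_{n-1}$, and take $k=n-1$ and $Q=r_1$ in (2). Then $Lw$ has at most one nonzero entry, so $w$ is a multiple of $r$ by $(*)$. It is an integer multiple because $r$ has gcd $1$. This contradicts $0<w_1<r_1$, and the bound follows.

For sharpness we use Sylvester's classical unit fraction expansion. Let $b_{ij}=m$ for $i\ne j$ and $b_{ii}=0$, so that $\Delta=(n-1)m$. Define $a_1=m$ and $a_{k+1}=a_k(a_k+1)$, and take the integers

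$$r_k=\frac{a_n}{a_k+1}\quad(k<n),\qquad r_n=1.$$

Since $1/(a_k+1)=1/a_k-1/a_{k+1}$, we have $\sum_k r_k=a_n/m$. Hence $(Br)_i=a_n-mr_i$ is divisible by $r_i$, and $r\in R(B)$. The entry $r_1$ is a monic polynomial in $m$ of degree $2^{n-1}-1$. Let $m\to\infty$. ∎

For a connected loopless undirected multigraph with $E$ edges, the bound stated in [KR, §3] is $E^{3\cdot2^{n-2}-2}/(n-1)!$. Since $\Delta\le E$, its ratio to ours is at least

$$\frac{(E/4)^{2^{n-2}-1}}{2\,(n-1)!}.$$

As $E\ge n-1$, this exceeds $1$ for all $n\ge7$. Theorem 3 also covers digraphs.

## 5. The Catalan count for paths

The following enumeration is stated in [CV, §6]. It is derived there and in [B+] from a known interpretation of the Catalan numbers, and [B+] also gives bijections based on repeated edge subdivision. Here is a direct bijection, which I have not seen elsewhere.

**Theorem 4.** *For $n\ge2$, the map*

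$$r\longmapsto U^{a_1}D\,U^{a_2}D\cdots U^{a_{n-1}}D,\qquad a_k=\lfloor r_{k+1}/r_k\rfloor,$$

*is a bijection from the arithmetical structures on the path with $n$ vertices to the Dyck words of length $2n-2$. Their number is therefore $\frac1n\binom{2n-2}{n-1}$.*

*Proof.* We use the length of the Hirzebruch–Jung form of Euclid's algorithm. For integers $p,q\ge0$, define

$$h(p,0)=0,\qquad h(p,q)=1+h\bigl(q,(-p)\bmod q\bigr)\quad(q>0).$$

Clearly $h(p+q,q)=h(p,q)$. For $p>0$ it follows that

$$h(p,q+p)=1+h(q+p,q)=1+h(p,q).\tag{3}$$

With $r_0=r_{n+1}=0$, the equations of a structure read $r_{k+1}=d_kr_k-r_{k-1}$ for $1\le k\le n$. So $r_1$ divides every entry, and the gcd condition says exactly that $r_1=1$.

Build $r$ from left to right. Given $r_{k-1}$ and $r_k>0$, the values $r_{k+1}\ge0$ with $r_k\mid r_{k-1}+r_{k+1}$ are

$$r_{k+1}=\bigl((-r_{k-1})\bmod r_k\bigr)+a_kr_k,\qquad a_k=0,1,2,\dots,$$

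and then $a_k=\lfloor r_{k+1}/r_k\rfloor$. By (3), $h(r_k,r_{k+1})=h(r_{k-1},r_k)-1+a_k$. Since $h(0,1)=1$,

$$h(r_k,r_{k+1})=1+a_1+\dots+a_k-k.$$

The left side is positive if $r_{k+1}>0$ and zero if $r_{k+1}=0$. The structures therefore correspond exactly to the sequences of non-negative integers with

$$a_1+\dots+a_k\ge k\quad(k<n),\qquad a_1+\dots+a_n=n-1.$$

These conditions say that $a_n=0$ and that $U^{a_1}D\cdots U^{a_{n-1}}D$ is a Dyck word. ∎
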